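\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{\rm Remark}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\newcommand{\Proof}{\noindent {\it Proof. }}
\newcommand{\fin}{\hfill $\Box$\vspace{\baselineskip}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Bc}{\overline{B}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Plurisubharmonic domination and Runge approximation fail on $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plurisubharmonic domination, introduced by Lempert, is known to be possible
on every separable Banach space. We show that it is not possible on every
Banach space: it fails on each nonempty open subset of a space containing
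$\ell_\infty$. In fact, all plurisubharmonic functions on
$\ell_\infty(\Gamma)$ are bounded above on a set $A$ if and only if every
sequence in $A$ has a weakly Cauchy subsequence. This extends the theorems of
Dineen and Josefson on holomorphic functions. The same method shows that
Runge approximation fails on $\ell_\infty$ for the supremum norm and for every
radius. Given $0<r<1$, there is a holomorphic function on the unit ball whose
difference with any function holomorphic on a larger ball is unbounded on the
ball of radius $r$. For a Banach sequence lattice, each of the two properties
turns out to be equivalent to separability.
\end{abstract}

A locally bounded function on $\C^n$ always lies below a convex function of
the norm. On an infinite dimensional Banach space it may be unbounded on the
unit ball, and the existence of a plurisubharmonic majorant becomes a real
problem. Following Lempert \cite{Le2}, one says that {\em plurisubharmonic
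domination} is possible on an open set $\Omega$ if every locally bounded
$\varphi:\Omega\to\R$ has a continuous plurisubharmonic majorant. If the
majorant can be taken to be the norm of a holomorphic map into some Banach
space, one speaks of {\em holomorphic domination}. These properties replace
exhaustion functions in the theory of analytic sheaves over Banach spaces
\cite{LP}.

Lempert proved that both are possible on the pseudoconvex open subsets of a
space with a countable unconditional basis. Patyi extended this to
pseudoconvex open subsets of separable spaces with the bounded approximation
property, and to convex open subsets of all separable spaces
\cite{Pa1,Pa2,Pa3}. There remains the question whether plurisubharmonic
domination is possible on every Banach space. For holomorphic domination the
answer is negative, because Dineen \cite{Di} showed that every entire function
on $\ell_\infty$ is bounded on the unit vectors. Josefson \cite{Jo1} then
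identified the {\em bounding sets} of $\ell_\infty(\Gamma)$, those on which all
entire functions are bounded, with the {\em Rosenthal sets}, those in which
every sequence has a weakly Cauchy subsequence. These results depend on the
Taylor expansion and do not cover plurisubharmonic functions. As far as we
know, no space failing plurisubharmonic domination has been exhibited.

We answer the question in the negative, by proving that Josefson's theorem
holds for all plurisubharmonic functions (Theorems \ref{main} and
\ref{char}). The main tool is a probability measure which bounds the loss
suffered by a homogeneous plurisubharmonic function when the coordinates of a
vector are reduced in modulus. The holomorphic case is not used, so it also
receives a new proof.

The same tool applies to approximation. Let us say that a space has the
{\em Runge property} if, for some $0<r<1$, every holomorphic function on its
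unit ball is a uniform limit of entire functions on the ball of radius $r$.
This is the scalar form of \cite[Hypothesis 1.5]{Le2}, and it does not depend
on the choice of an equivalent norm. It holds in spaces with an unconditional
basis \cite{Le1,Jo2} or an unconditional finite dimensional decomposition
\cite{Me1}. In the opposite direction, Lempert \cite{Le3} used Dineen's theorem
to find, for a given $r$, a norm on $\ell_\infty$ for which approximation on
the ball of radius $r$ is impossible (see \cite[Section 4]{Me2} and Remark
\ref{lempert} below). In that example the norm depends on $r$. We prove that
approximation fails for all radii in the supremum norm itself, even if the
approximating functions are only required to be holomorphic on a slightly
larger ball (Theorem \ref{runge}). Hence no space containing $\ell_\infty$ has
the Runge property.

All spaces are complex. We write $X=\ell_\infty(\Gamma)$, where $\Gamma$ is any
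nonempty set, and identify $X$ with $C(K)$, $K=\beta\Gamma$. A bounded sequence
in $X$ is weakly Cauchy if and only if it converges at each point of $K$, and it
converges weakly to $x\in X$ if and only if it converges to $x$ at each point of
$K$. The open and closed unit balls of the space under consideration are $B$ and
$\Bc$, the unit vectors of $\ell_\infty$ are $e_n$, and $|x|$ is the pointwise
modulus. Plurisubharmonic (psh) functions are upper semicontinuous and take
values in $[-\infty,\infty)$. We use the following classical facts; see
\cite{JP,Mu}. The composition of a psh function with a holomorphic map is psh.
A supremum of psh functions is psh if it is upper semicontinuous and omits the
value $+\infty$. The Minkowski functional of a balanced pseudoconvex domain in
$\C^n$ has psh logarithm. Finally, if $v\not\equiv-\infty$ is psh on $\C^n$,
then $\max\{v(\lambda):|\lambda_i|\le e^{w_i}\}$ is a finite convex function of
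$w\in\R^n$, nondecreasing in each variable.

\section{Sequences of gauges}

This section contains the estimates on which both main results rest. They
concern homogeneous functions, which will play the part of the Taylor
polynomials of a holomorphic function.

\begin{Def}
{\rm A {\em gauge} on $X$ is a function $h:X\to[0,\infty)$ such that $\log h$
is psh, $h(\lambda x)=|\lambda|h(x)$ for $\lambda\in\C$, and
$h(x)\le C\|x\|$ for some constant $C$. A sequence $(h_n)$ of gauges is
{\em bounded} if one $C$ serves for all $n$. Its {\em type} is the number
$$
\rho=\sup\ \limsup_{k\to\infty}h_{n_k}(x_k),
$$
the supremum being taken over all $n_1<n_2<\cdots$ and all sequences $(x_k)$
which converge in norm to a point of $\Bc$.}
\end{Def}

Gauges are psh. The type does not increase when we pass to a subsequence, or
when we compose with an operator of norm at most one. Our aim is to show that
the type also controls $(h_n)$ along certain sequences with no norm convergent
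subsequences. We begin with the basic estimate.

\begin{Lemma}\label{measure}
Let $h$ be a gauge on $X$ and let $h(x)>0$. There is a Radon probability
measure $\theta$ on $K$ such that, for every real valued $w\in C(K)$,
$$
\sup\{h(z):|z|\le e^w|x|\}\ \ge\ h(x)\exp\int w\,d\theta .
$$
\end{Lemma}

\Proof Let $\Phi(w)$ be the logarithm of the left hand side. Then $\Phi$ is
nondecreasing, $\Phi(w+t)=\Phi(w)+t$ for $t\in\R$, and
$\log h(x)\le\Phi(0)<\infty$. So $\Phi$ is finite and $1$-Lipschitz.

Given real $w_0,w_1\in C(K)$ and $y\in X$ with $|y|\le|x|$, the function
$$
\zeta\longmapsto\log h\big(e^{(1-\zeta)w_0+\zeta w_1}y\big)
$$
is subharmonic on $\C$, or identically $-\infty$, and is bounded above on the
strip $0\le{\rm Re}\,\zeta\le1$. It is at most $\Phi(w_j)$ on the line
${\rm Re}\,\zeta=j$, for $j=0,1$. Applying the three lines theorem and taking the
supremum over $y$, we see that $\Phi$ is convex.

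By the Hahn--Banach theorem there is a real Radon measure $\theta$ with
$\int w\,d\theta\le\Phi(w)-\Phi(0)$ for all $w$. Taking $w\le0$ shows that
$\theta$ is positive, and taking $w=\pm1$ shows that its mass is one.
\fin

A gauge need not be continuous, so we shall use a standard regularization.

\begin{Lemma}\label{reg}
Let $h$ be a psh function on a Banach space, bounded on bounded sets, and let
$\delta>0$. Then $h^\delta(x)=\sup_{\|z\|\le\delta}h(x+z)$ is psh, and it is
bounded and uniformly continuous on bounded sets.
\end{Lemma}

\Proof Boundedness is clear. The number $h^t(x)$ is the supremum of
$\max_{|\lambda|\le t}h(x+\lambda z)$ over the unit vectors $z$, so it is a
convex function of $\log t$. If $d=\|x-x'\|\le\delta$, we obtain
$$
h^\delta(x')\le h^{\delta+d}(x)\le
h^\delta(x)+\frac{\log(1+d/\delta)}{\log2}\,\big(h^{2\delta}(x)-h^\delta(x)\big).
$$
This gives the uniform continuity. Being a continuous supremum of psh
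functions, $h^\delta$ is psh.
\fin

A polynomial on $\ell_\infty$ is almost insensitive to bounded changes on a
suitable infinite set of coordinates. The next lemma is a one-sided substitute
for this fact, in which we are first allowed to move the point.

\begin{Lemma}\label{stable}
Let $v$ be psh on $\ell_\infty$, and bounded and uniformly continuous on
bounded sets. Let $a\in\ell_\infty$, let $M\subset\N$ be infinite, and let
$\eta>0$. There are $y\in\Bc$ supported in $M$ and an infinite set
$M'\subset M\setminus\supp y$ such that
$$
v(a+y+z)\ge v(a)-\eta\qquad\mbox{for every $z\in\Bc$ supported in $M'$.}
$$
\end{Lemma}

\Proof Let $S$ be the set of all $y\in\Bc$ supported in $M$ for which
$M\setminus\supp y$ is infinite, and put $s=\sup_{y\in S}v(a+y)$. Then
$v(a)\le s<\infty$. Choose $0<\beta<1$ so that $|v(p)-v(q)|\le\eta/2$ whenever
$p,q\in a+\Bc$ and $\|p-q\|\le\beta$. Take $y\in S$ with
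$$
v(a+y)>s-\frac{\beta\eta}{2\pi}.
$$
Split $M\setminus\supp y$ into two infinite sets, and let $M'$ be one of them.

If $z\in\Bc$ is supported in $M'$, then $y+e^{it}z\in S$, so
$v(a+y+e^{it}z)\le s$ for all real $t$. If we had $v(a+y+z)<s-\eta$, then
$v(a+y+e^{it}z)\le s-\eta/2$ for $|t|\le\beta$. Averaging over the circle would
give $v(a+y)\le s-\beta\eta/(2\pi)$, contrary to the choice of $y$.
\fin

We can now run a gliding hump argument, in the manner of \cite{Di}.

\begin{Prop}\label{wuc}
Let $(h_n)$ be a bounded sequence of gauges on $X$, of type $\rho$, and let
$L>0$. If $z_n\in X$ and $\sum_n|z_n|\le L$ at each point of $\Gamma$, then
$\limsup_n h_n(z_n)\le L\rho$.
\end{Prop}

\Proof The pointwise sum $Ta=L^{-1}\sum_na_nz_n$ defines an operator
$T:\ell_\infty\to X$ of norm at most one. Replacing $h_n$ by $h_n\circ T$, we
may assume that $X=\ell_\infty$, $z_n=e_n$ and $L=1$.

Let $c<\limsup_nh_n(e_n)$. Denote by $v_n$ the regularization of $h_n$ given by
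Lemma \ref{reg} with $\delta=1/n$, and note that $v_n(\lambda x)=v_n(x)$ for
$|\lambda|=1$. Start with $n_0=0$, $a_0=0$ and $M_0=\{n:h_n(e_n)>c\}$. We
construct integers $n_k>n_{k-1}$, infinite sets $M_k\subset M_{k-1}$ and vectors
$a_k$ such that $a_k-a_{k-1}$ belongs to $\Bc$ and is supported in
$M_{k-1}\setminus M_k$, and
\begin{equation}\label{hump}
v_{n_k}(a_k+z)>c\qquad\mbox{for every $z\in\Bc$ supported in $M_k$.}
\end{equation}
At step $k$, pick $n=n_k\in M_{k-1}$ larger than $n_{k-1}$. The maximum
principle provides $\lambda$ with $|\lambda|=1$ and
$$
v_n(a_{k-1}+\bar\lambda e_n)=v_n(\lambda a_{k-1}+e_n)\ge v_n(e_n)>c.
$$
Apply Lemma \ref{stable} to $v_n$, with $a=a_{k-1}+\bar\lambda e_n$,
$M=M_{k-1}\setminus\{n\}$ and $0<\eta<v_n(a)-c$. Then $a_k=a+y$ and $M_k=M'$
have the required properties.

The differences $a_k-a_{k-1}$ have disjoint supports, so their pointwise sum $x$
belongs to $\Bc$. Moreover $x-a_k$ belongs to $\Bc$ and is supported in $M_k$.
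By (\ref{hump}), $v_{n_k}(x)>c$ for all $k$. Hence there are $x_k$ with
$\|x_k-x\|\le1/n_k$ and $h_{n_k}(x_k)>c$, and therefore $c\le\rho$.
\fin

For plurisubharmonic domination, the following result will be needed only when
each $F_n$ is a single vector. Large sets $F_n$ will be essential in Section 3.

\begin{Th}\label{family}
Let $(h_n)$ be a bounded sequence of gauges on $X$, of type $\rho$. Let
$F_n\subset\Bc$ be nonempty finite sets such that the averages
$$
m_n=\frac1{\#F_n}\sum_{x\in F_n}|x|
$$
tend weakly to zero. Then $\limsup_n\,\min_{x\in F_n}h_n(x)\le\rho$.
In particular, $\limsup_nh_n(x_n)\le\rho$ for every weakly null sequence
$(x_n)$ in $\Bc$.
\end{Th}

\Proof Passing to a subsequence, it suffices to show that if $c>0$ and $h_n>c$
on $F_n$ for all $n$, then $c\le\rho$. For $x\in F_n$, let $\theta_{n,x}$ be the
measure given by Lemma \ref{measure} for $h_n$ and $x$. Let $\theta_n$ be the
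average of these measures over $x\in F_n$, and let $\theta$ be a weak$^*$
cluster point of $(\theta_n)$.

Fix $\epsilon>0$. We choose $n_1<n_2<\cdots$ and $x_k\in F_{n_k}$ so that the
functions $s_0=0$ and $s_k=|x_1|+\cdots+|x_k|$ satisfy
\begin{equation}\label{select}
\int s_k\,d\theta<\epsilon,\qquad
\int s_{k-1}\,d\theta_{n_k,x_k}<2\epsilon .
\end{equation}
Suppose that $s_{k-1}$ has been defined, and put
$\gamma=\epsilon-\int s_{k-1}\,d\theta>0$. We have
$\int s_{k-1}\,d\theta_n<\epsilon$ for infinitely many $n$, and
$\int m_n\,d\theta<\gamma/2$ for all large $n$. Take $n=n_k$ with both
properties and larger than the previous indices. By Markov's inequality, fewer
than half of the $x\in F_n$ satisfy
$\int s_{k-1}\,d\theta_{n,x}\ge2\epsilon$, and fewer than half satisfy
$\int|x|\,d\theta\ge\gamma$. Any remaining $x$ can be taken as $x_k$.

Now let $L>0$. By (\ref{select}) and Lemma \ref{measure}, with $w=-Ls_{k-1}$,
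there are $z_k\in X$ such that
$$
|z_k|\le|x_k|\,e^{-Ls_{k-1}},\qquad h_{n_k}(z_k)>c\,e^{-2L\epsilon}.
$$
The exponential factors make the series $\sum|z_k|$ bounded, a device familiar
from \cite{Jn}. Indeed, fix a point of $\Gamma$. For $s_{k-1}\le t\le s_k$ we
have $(t-1)^+\le s_{k-1}$, because $|x_k|\le1$. Thus
$$
\sum_k|z_k|\le\sum_k(s_k-s_{k-1})e^{-Ls_{k-1}}
\le\int_0^\infty e^{-L(t-1)^+}dt=1+\frac1L .
$$
Proposition \ref{wuc} yields $c\,e^{-2L\epsilon}\le(1+1/L)\rho$. Let
$\epsilon\to0$ and then $L\to\infty$.

For the last assertion, note that $(|x_n|)$ is weakly null whenever $(x_n)$ is.
\fin

\section{Plurisubharmonic domination}

Here we pass from weakly null sequences to weakly Cauchy sequences, and then
from gauges to arbitrary psh functions. The first lemma modifies a weakly Cauchy
sequence so that, outside small sets, it lies in a ball of about half the
original radius.

\begin{Lemma}\label{half}
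Let $v_n$ be psh functions on $X$, uniformly bounded above on each bounded set.
Let $d>0$, and let $(x_n)$ be a weakly Cauchy sequence with $\|x_n\|\le d$ and
$v_n(x_n)\ge c$ for all $n$. Given $c'<c$ and $0<\epsilon<1/2$, there are
$a\in X$ with $\|a\|\le d/2$, an infinite set $J\subset\N$, a weakly Cauchy
sequence $(z_n)_{n\in J}$ and clopen sets $T_n\subset K$, $n\in J$, such that:

(a) $|z_n|\le|x_n|$ and $v_n(z_n)\ge c'$.

(b) Each point of $K$ belongs to only finitely many $T_n$.

(c) $|z_n-a|\le(\frac12+\epsilon)d$ outside $T_n$.
\end{Lemma}

\Proof We may assume that $d=1$. Define $\tau_n:\Gamma\to\{1,\ldots,n\}$ by
$\tau_1=1$ and
$$
\tau_n(p)=\begin{cases}
\tau_{n-1}(p)&\mbox{if }|x_n(p)-x_{\tau_{n-1}(p)}(p)|\le\epsilon/2,\\
n&\mbox{otherwise,}
\end{cases}
$$
and extend $\tau_n$ continuously to $K$. By density, the following statements
hold for all $p\in K$. We have $|x_n(p)-x_{\tau_n(p)}(p)|\le\epsilon/2$.
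Also, either $\tau_n(p)=\tau_{n-1}(p)$, or $\tau_n(p)=n$ and
$|x_n(p)-x_{\tau_{n-1}(p)}(p)|\ge\epsilon/2$. Since $(x_n(p))$ converges, it
follows that $(\tau_n(p))$ is eventually constant. It also follows that
\begin{equation}\label{tau}
\tau_n(p)\le m\le n\quad\Longrightarrow\quad\tau_n(p)=\tau_m(p).
\end{equation}

For $\lambda\in\C^n$, let $\lambda_{\tau_n}\in X$ be the function
$p\mapsto\lambda_{\tau_n(p)}$. The function
$$
\Psi_n(w)=\max\{v_n(\lambda_{\tau_n}x_n):|\lambda_i|\le e^{w_i},\ 1\le i\le n\}
$$
is convex and nondecreasing on $\R^n$. We have $\Psi_n(0)\ge c$, and
$\Psi_n(1,\ldots,1)\le C$ with $C$ independent of $n$. A subgradient
$(\alpha_{n,i})_{i\le n}$ at $0$ therefore satisfies
$$
\alpha_{n,i}\ge0,\qquad\sum_i\alpha_{n,i}\le C-c,\qquad
\Psi_n(w)\ge c+\sum_i\alpha_{n,i}w_i .
$$
Choose an infinite set $J$ along which $\alpha_{n,i}$ tends to a limit
$\alpha_i$ for every $i$. Then $\sum_i\alpha_i\le C-c$. Put
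$\eta=(c-c')/\log(1/\epsilon)$, fix $m\ge1$ with $\sum_{i>m}\alpha_i<\eta$, and
remove from $J$ the integers less than $m$. For $n\in J$, let $l_n$ be the
largest integer in $[m,n]$ such that
$$
\sum_{m<i\le l_n}\alpha_{n,i}<\eta .
$$
Then $l_n\to\infty$ along $J$.

Evaluate $\Psi_n$ at the point with $w_i=\log\epsilon$ for $m<i\le l_n$ and
$w_i=0$ otherwise. We obtain $\lambda^{(n)}\in\C^n$, with coordinates of modulus
at most $1$, and at most $\epsilon$ for $m<i\le l_n$, such that
$z_n=\lambda^{(n)}_{\tau_n}x_n$ satisfies (a). Shrinking $J$, we may assume that
$\lambda^{(n)}_i\to\lambda_i$ for every $i$, and that
$|\lambda_i^{(n)}-\lambda_i|\le\epsilon/2$ for $i\le m$ and $n\in J$. As
$(\tau_n(p))$ is eventually constant, $(z_n)_{n\in J}$ converges at each point
of $K$, and the sets $T_n=\{\tau_n>l_n\}$ satisfy (b).

Define $a\in X$ by $a(p)=\frac12\lambda_{\tau_m(p)}x_{\tau_m(p)}(p)$. If
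$\tau_n(p)=i\le m$, then (\ref{tau}) gives
$$
|z_n(p)-2a(p)|=|\lambda_i^{(n)}x_n(p)-\lambda_ix_i(p)|\le\epsilon .
$$
If $m<\tau_n(p)\le l_n$, then $|z_n(p)|\le\epsilon$. Since $\|a\|\le1/2$, we get
(c) in both cases.
\fin

Repeating the construction, we reach a weakly convergent sequence.

\begin{Prop}\label{cauchy}
Let $(h_n)$ be a bounded sequence of gauges on $X$, and let $(x_n)$ be a weakly
Cauchy sequence in $\Bc$ with $h_n(x_n)\ge1$ for all $n$. For every $D>1$ there
are $n_1<n_2<\cdots$ and a weakly convergent sequence $(y_k)$ such that
$\|y_k\|\le D$ and $h_{n_k}(y_k)\ge1/D$.
\end{Prop}

\Proof Put $q=1-1/(2D)$ and $\epsilon=q-1/2$, and fix numbers
$0=c_0>c_1>\cdots>-\log D$. We construct decreasing infinite sets $J_k$, vectors
$a_k$, weakly Cauchy sequences $(x_{k,n})_{n\in J_k}$ and clopen sets
$T_{k,n}$, $n\in J_k$. For fixed $k$, each point of $K$ will lie in only
finitely many $T_{k,n}$, and we shall have
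\begin{gather*}
\|a_k\|\le D(1-q^k),\qquad\|x_{k,n}\|\le D,\qquad\log h_n(x_{k,n})\ge c_k,\\
|x_{k,n}-a_k|\le q^k\quad\mbox{outside }T_{k,n}.
\end{gather*}
Start with $J_0=\N$, $a_0=0$, $x_{0,n}=x_n$ and $T_{0,n}=\emptyset$.

Given the objects of index $k$, let $r_n$ be equal to $0$ on $T_{k,n}$ and to
$x_{k,n}-a_k$ elsewhere. The sequence $(r_n)_{n\in J_k}$ is weakly Cauchy. Apply
Lemma \ref{half} to it, with
$$
v_n(z)=\log h_n(x_{k,n}-r_n+z),\qquad d=q^k,\qquad c=c_k,\qquad c'=c_{k+1}.
$$
We obtain $a$, $J_{k+1}\subset J_k$, $z_n$ and $T_n$, and we set
$$
a_{k+1}=a_k+a,\qquad x_{k+1,n}=x_{k,n}-r_n+z_n,\qquad T_{k+1,n}=T_{k,n}\cup T_n .
$$
Then $\|a_{k+1}\|\le D(1-q^k)+q^k/2=D(1-q^{k+1})$. Since $|z_n|\le|r_n|$, the
vector $x_{k+1,n}$ agrees with $x_{k,n}$ on $T_{k,n}$. Elsewhere it equals
$a_k+z_n$, whose modulus is at most $D(1-q^k)+q^k\le D$. The other requirements
follow directly from the lemma.

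By construction, $\|a_{k+1}-a_k\|\le q^k/2$ and
$\|x_{k+1,n}-x_{k,n}\|\le2q^k$ for $n\in J_{k+1}$. In particular, $(a_k)$ has a
norm limit $a_\infty$. Choose increasing $n_k\in J_k$ and put $y_k=x_{k,n_k}$.
For $k\ge l$ we have $\|y_k-x_{l,n_k}\|\le2q^l/(1-q)=4Dq^l$. If $l$ and $p\in K$
are fixed, then $p\notin T_{l,n_k}$ for large $k$, so
$$
\limsup_k|y_k(p)-a_l(p)|\le(4D+1)q^l .
$$
Letting $l\to\infty$, we conclude that $y_k\to a_\infty$ at each point of $K$,
hence weakly.
\fin

\begin{Th}\label{main}
Let $0<r<R<\infty$, and let $u$ be psh on the ball $RB$ of
$\ell_\infty(\Gamma)$. Then $u$ is bounded above on every Rosenthal subset of
$r\Bc$.
\end{Th}

\Proof We must show that $u$ is bounded above along each weakly Cauchy sequence
$(x_n)$ in $r\Bc$. We treat three successively larger classes of sequences, each
time for all $u$, $r$ and $R$.

{\em Weakly null sequences.} By scaling we may take $r=1$. The function
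$\max_{|\lambda|\le1}u(\lambda x)$ is upper semicontinuous by compactness, hence
psh, and it majorizes $u$. Replacing $u$ by it and subtracting a constant, we may
assume that $u(0)<1$ and that the open sets
$$
U_n=\{x\in RB:u(x)<n\}
$$
are balanced. Their finite dimensional sections are pseudoconvex. So the
Minkowski functional $h_n$ of $U_n$, which is upper semicontinuous, has psh
logarithm, and $U_n=\{h_n<1\}$. All the $U_n$ contain the neighbourhood $U_1$ of
$0$, and therefore $(h_n)$ is a bounded sequence of gauges.

Its type is at most $1/R$. Indeed, suppose that $p_k\to p\in\Bc$, that
$n_k\to\infty$ and that $0<t<R$. Since $u$ is bounded above near $tp$, we have
$tp_k\in U_{n_k}$, that is, $h_{n_k}(p_k)<1/t$, for large $k$.

If $u$ were unbounded above along $(x_n)$, we could pass to a subsequence with
$u(x_n)\ge n$. Then $h_n(x_n)\ge1>1/R$, contradicting Theorem \ref{family}.

{\em Weakly convergent sequences.} This time we normalize $R=1$. Let $a$ be the
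weak limit, so that $\|a\|\le r$. The pointwise formula
$g(z)=(z+a)/(1+\bar az)$ defines a biholomorphic map of $B$ onto itself. The
vectors $g^{-1}(x_n)=(x_n-a)/(1-\bar ax_n)$ have norm at most $2r/(1+r^2)<1$, and
they tend to zero at each point of $K$. So the previous case applies to
$u\circ g$.

{\em Weakly Cauchy sequences.} Take $r=1$, and normalize $u$ and define $h_n$ as
in the first case. If the assertion fails, we may again assume that
$h_n(x_n)\ge1$. Choose $D>1$ with $D^2<R$, and apply Proposition \ref{cauchy}.
The sequence $(Dy_k)$ is weakly convergent and lies in $D^2\Bc$. Since
$h_{n_k}(Dy_k)\ge1$, we have $u(Dy_k)\ge n_k$, which contradicts the second case.
\fin

A Banach space is {\em injective} if it is isomorphic to a complemented subspace
of some $\ell_\infty(\Gamma)$; an example is $L_\infty[0,1]$. The equivalence of
(b) and (c) below is Josefson's theorem \cite{Jo1}.

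\begin{Th}\label{char}
Let $A$ be a subset of an injective Banach space $E$. The following conditions
are equivalent:

(a) Every psh function on $E$ is bounded above on $A$.

(b) Every entire function on $E$ is bounded on $A$.

(c) $A$ is a Rosenthal set.
\end{Th}

\Proof (a) $\Rightarrow$ (b) is clear.

(b) $\Rightarrow$ (c) We recall the known argument; compare \cite{BD}. Testing
with linear functionals shows that $A$ is bounded. If (c) fails, the complex form
of Rosenthal's theorem \cite{Do} gives a sequence $(x_n)$ in $A$ equivalent to
the basis of $\ell_1$. The operator sending $x_n$ to the Rademacher function
$r_n$ extends to an operator $S:E\to L_\infty[0,1]$. The functionals
$\phi_n(x)=\int_0^1r_n\,Sx$ form a weak$^*$ null sequence, biorthogonal to
$(x_n)$. Hence $f=\sum_nn\phi_n^n$ is entire, and $f(x_n)=n$.

(c) $\Rightarrow$ (a) Rosenthal sets are bounded. Compose the function with a
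projection from $\ell_\infty(\Gamma)$ onto $E$, and apply Theorem \ref{main}.
\fin

The negative answer to the domination problem follows at once. Continuity of the
majorant plays no role in it.

\begin{Cor}\label{dom}
Let $\Omega$ be a nonempty open subset of a Banach space $E$ which contains an
isomorphic copy of $\ell_\infty$. Some continuous function
$\varphi:\Omega\to\R$ has no psh majorant on $\Omega$.
\end{Cor}

\Proof Take $a\in\Omega$ and an isomorphic embedding $S:\ell_\infty\to E$ with
$a+S(2B)\subset\Omega$. The points $a+Se_n$ form a closed discrete set, so there
is a continuous $\varphi$ with $\varphi(a+Se_n)=n$. If $u$ is psh on $\Omega$,
Theorem \ref{main} applied to $x\mapsto u(a+Sx)$ shows that
$\sup_nu(a+Se_n)<\infty$.
\fin

Aron and Berner \cite{AB} proved that an entire function on $c_0$ has an entire
extension to $\ell_\infty$ exactly when it is bounded on bounded sets. Here is
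the plurisubharmonic counterpart.

\begin{Cor}
A psh function $u$ on $c_0$ has a psh extension to $\ell_\infty$ if and only if
it is bounded above on bounded sets.
\end{Cor}

\Proof Bounded subsets of $c_0$ are Rosenthal sets, so the condition is
necessary. Conversely, let $u_k$ be the regularization of $\max(u,-k)$ given by
Lemma \ref{reg} with $\delta=1/k$. By upper semicontinuity, $u_k$ decreases to
$u$. Put $\tilde u_k(x)=\limsup_Nu_k(x_1,\ldots,x_N,0,\ldots)$ for
$x\in\ell_\infty$. This function extends $u_k$, is uniformly continuous on
bounded sets, and is psh by Fatou's lemma. The decreasing limit of
$(\tilde u_k)$ is a psh extension of $u$.
\fin

\section{Runge approximation}

We turn to approximation by entire functions on $\ell_\infty$. Let us first
explain why the known obstruction is not enough.

\begin{Rem}\label{lempert}
{\rm Lempert's example \cite{Le3}, as presented in \cite[Section 4]{Me2}, uses
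the norms
$$
\|x\|_k=\frac2k\sup_{j_1<\cdots<j_k}\big(|x_{j_1}|+\cdots+|x_{j_k}|\big)
$$
and the function $\sum_jjx_j^j$. This function is holomorphic on the unit ball of
$\|\cdot\|_k$ and unbounded on the bounding set $\{e_n\}$, so it cannot be
approximated on the balls of radius $r>2/k$. The survey \cite{Me2} also lists it
as a counterexample to what we call the Runge property. However, its Taylor
series converges uniformly on the $\|\cdot\|_k$-balls of radius $r<2/k$, and on
all balls of radius $r<1$ of the supremum norm, so it does not by itself give
that conclusion.

In fact, for the supremum norm no counterexample can be unbounded on a bounding
subset of a smaller ball, by Theorems \ref{main} and \ref{char}.}
\end{Rem}

Our function will have so many monomials in each degree that any approximant
must retain most of them. Theorem \ref{family} will show that this is impossible.
The monomials are chosen by the usual probabilistic construction of dispersers;
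compare \cite{Si}. We write $[n]=\{1,\ldots,n\}$.

\begin{Lemma}\label{words}
Let $b>1$. For every sufficiently large $n$ there is a set $W_n\subset[n]^n$ with
the following properties:

(a) For all $i,j\in[n]$, the number of $w\in W_n$ with $w_i=j$ lies between
$b^n/(2n)$ and $2b^n/n$. In particular, $b^n/2\le\#W_n\le2b^n$.

(b) If $t_{ij}\in[0,1]$ for $i,j\in[n]$ and $n^{-2}\sum_{i,j}t_{ij}\le1/(2b)$,
then
$$
\sum_{w\in W_n}\ \prod_{i=1}^nt_{i,w_i}\le n^3 .
$$
\end{Lemma}

\Proof Let $n\ge2b$. Put each $w\in[n]^n$ in $W_n$ independently, with
probability $p=(b/n)^n$. Each of the $n^2$ numbers in (a) has mean $b^n/n$ and
variance at most $b^n/n$. By Chebyshev's inequality, (a) fails with probability
at most $4n^3b^{-n}$.

Rounding the entries upwards, it suffices to prove the inequality in (b) for the
matrices with entries in $\{0,1/n,\ldots,1\}$ and
$n^{-2}\sum t_{ij}\le1/b$. Fix such a matrix, and write $t^w=\prod_it_{i,w_i}$
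and $Z=\sum_{w\in W_n}t^w$. By the inequality between the arithmetic and
geometric means,
$$
{\mathbb E}Z=p\prod_i\sum_jt_{ij}\le p\Big(\frac1n\sum_{i,j}t_{ij}\Big)^n\le1 .
$$
Since $2^s\le1+s$ on $[0,1]$, independence gives
${\mathbb E}\,2^Z\le\prod_{w\in[n]^n}(1+pt^w)\le e$. Thus $Z>n^3$ with
probability at most $e\,2^{-n^3}$, and (b) fails with probability at most
$e\,(n+1)^{n^2}2^{-n^3}$. Both failure probabilities tend to zero.
\fin

We shall also use the Kahane--Salem--Zygmund inequality \cite[Chapter 6]{Ka}, in
the following form. Given $m$ distinct monomials of degree $n\ge2$ in $N$
variables, there is a choice of signs for which their signed sum has modulus at
most $C\sqrt{Nm\log n}$ on the closed unit polydisc, where $C$ is an absolute
constant. It is needed only for part (a) of the next theorem. That part shows
that, for our function, entire functions achieve no larger radius of
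approximation than the Taylor polynomials do.

\begin{Th}\label{runge}
For every $0<r<1$ there is a holomorphic function $f$ on the unit ball $B$ of
$\ell_\infty$ such that:

(a) The Taylor series of $f$ converges uniformly on $sB$ for every $s<r$.

(b) If $r<s<1<R$ and $g$ is holomorphic on $RB$, then $f-g$ is unbounded on $sB$.
\end{Th}

\Proof Let $\Lambda$ be a positive linear functional on $\ell_\infty$ which
agrees with the Ces\`aro limit whenever that limit exists. Fix $\omega\in\T$
which is not a root of unity. For each $n$, label the residue classes of $\N$
modulo $n^2$ as $A_{n,i,j}$, with $i,j\in[n]$, and define
$$
y_{n,i,j}(k)=\omega^{nk}\,1_{A_{n,i,j}}(k),\qquad
\phi_{n,i,j}(x)=n^2\Lambda(x\,\overline{y_{n,i,j}}).
$$
The functionals $\phi_{n,i,j}$ have norm one and, for fixed $n$, are biorthogonal
to the vectors $y_{n,i,j}$. If $n\ne m$, the product
$y_{n,i,j}\,\overline{y_{m,i',j'}}$ is either zero or the restriction of
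$\omega^{(n-m)k}$ to an arithmetic progression, so its partial sums are bounded.
Hence all the vectors $n\,y_{n,i,j}$ form an orthonormal system for the
semi-inner product $\Lambda(x\bar y)$. Bessel's inequality gives
$$
\sum_nn^{-2}\sum_{i,j}|\phi_{n,i,j}(x)|^2\le\|x\|^2 .
$$
Consequently, the seminorms $\sigma_n(x)=n^{-2}\sum_{i,j}|\phi_{n,i,j}(x)|$
satisfy
\begin{equation}\label{sigma}
\sigma_n(x)\le\|x\|,\qquad\lim_n\sigma_n(x)=0\qquad(x\in\ell_\infty).
\end{equation}

Put $b=r^{-2}$ and take the sets $W_n$, $n\ge n_0$, of Lemma \ref{words}. By the
Kahane--Salem--Zygmund inequality there are signs $\epsilon_w$ such that the
$n$-homogeneous polynomials
$$
P_n(x)=\sum_{w\in W_n}\epsilon_w\prod_{i=1}^n\phi_{n,i,w_i}(x)
$$
satisfy $\|P_n\|\le Cn\sqrt{2\log n}\;r^{-n}$. Let $f=\sum_{n\ge n_0}P_n$. This
estimate gives (a).

We check that $f$ is holomorphic on all of $B$. Let $\|x\|<t<1$. By
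(\ref{sigma}), $\sigma_n(x)\le t/(4b)$ for all large $n$. For those $n$, and for
every $x'$ with $\|x'\|\le t$ and $\|x'-x\|\le t/(4b)$, we have
$\sigma_n(x')\le t/(2b)$. Lemma \ref{words}(b), applied to
$t_{ij}=|\phi_{n,i,j}(x')|/t$, gives $|P_n(x')|\le n^3t^n$. So the series
converges uniformly near $x$.

To prove (b), let $g=\sum_nQ_n$ be the Taylor expansion at $0$ of a holomorphic
function on $RB$. Suppose that $|f-g|\le L$ on $sB$. The Cauchy inequalities give
$\|P_n-Q_n\|\le Ls^{-n}$ for $n\ge n_0$. For $\zeta\in\C^{n\times n}$ put
$$
S_n\zeta=\sum_{i,j}\zeta_{ij}\,y_{n,i,j},\qquad\zeta^w=\prod_i\zeta_{i,w_i}.
$$
Then $\|S_n\zeta\|=\max|\zeta_{ij}|$ and
$P_n(S_n\zeta)=\sum_{w\in W_n}\epsilon_w\zeta^w$. Let $q_w$ be the coefficient of
$\zeta^w$ in the polynomial $Q_n\circ S_n$. Parseval's identity on
$\T^{n\times n}$ yields
$$
\sum_{w\in W_n}|\epsilon_w-q_w|^2\le L^2s^{-2n}=o(b^n).
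$$
So, for large $n$, the set $W_n'=\{w\in W_n:|q_w|\ge1/2\}$ has at least $b^n/4$
elements. Integrating with respect to normalized Haar measure, we have
$$
q_w=\int_{\T^n}Q_n\Big(\sum_{i=1}^n\xi_i\,y_{n,i,w_i}\Big)\,
\overline{\xi_1\cdots\xi_n}\;d\xi .
$$
Hence for each $w\in W_n'$ there is a vector $x_w$ such that $|Q_n(x_w)|\ge1/2$
and $|x_w|$ is the characteristic function of $\bigcup_iA_{n,i,w_i}$. These
vectors are distinct. Let $F_n=\{x_w:w\in W_n'\}$. By Lemma \ref{words}(a),
$$
\frac1{\#F_n}\sum_{x\in F_n}|x|\le\frac{2b^n/n}{b^n/4}=\frac8n .
$$

Since $g$ is bounded near $0$, the functions $h_n=|Q_n|^{1/n}$ form a bounded
sequence of gauges. Its type is at most $1/R$. Indeed, if $x\in\Bc$ and $0<t<R$,
then $g$ is bounded, by $L'$ say, on a neighbourhood of the compact disc
$\{\lambda x:|\lambda|\le t\}$. Thus $|Q_n(x')|\le L't^{-n}$ for all $n$ and all
$x'$ near $x$. Theorem \ref{family} now gives
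$$
1=\lim_n2^{-1/n}\le\limsup_n\,\min_{x\in F_n}h_n(x)\le\frac1R,
$$
a contradiction.
\fin

\begin{Cor}\label{norunge}
Let $E$ contain an isomorphic copy of $\ell_\infty$, and let $B_E$ be its open
unit ball. For every $0<r<1$ there is a holomorphic function $f$ on $B_E$ such
that $f-g$ is unbounded on $rB_E$ for every entire function $g$. In particular,
$E$ fails the Runge property.
\end{Cor}

\Proof As $\ell_\infty$ is injective, there are operators $S:\ell_\infty\to E$
and $T:E\to\ell_\infty$ with $TS=I$. After rescaling, $\|T\|=1$ and $\|S\|\ge1$.
Let $f_0$ be given by Theorem \ref{runge} for some radius less than
$s=r/\|S\|$, and put $f=f_0\circ T$. If $f-g$ were bounded on $rB_E$, then
$f_0-g\circ S$ would be bounded on the ball $sB$ of $\ell_\infty$.
\fin

Corollaries \ref{dom} and \ref{norunge} apply, for instance, to $L_\infty[0,1]$,
to $H^\infty$ of the disc, and to every infinite dimensional von Neumann algebra.
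They also show that, among sequence lattices, Lempert's positive theorems cannot
be improved. By a {\em Banach sequence lattice} we mean a Banach space
$E\subset\C^{\N}$ containing the unit vectors, such that $x\in E$ and
$|y|\le|x|$ imply $y\in E$ and $\|y\|\le\|x\|$.

\begin{Cor}
Let $E$ be a Banach sequence lattice. The following conditions are equivalent:

(a) $E$ is separable.

(b) Holomorphic domination is possible on every pseudoconvex open subset of $E$.

(c) Plurisubharmonic domination is possible on some nonempty open subset of $E$.

(d) $E$ has the Runge property.
\end{Cor}

\Proof If the norm of $E$ is $\sigma$-order continuous, the unit vectors form an
unconditional basis. Then (a) holds, (b) and (c) hold by \cite{Le2}, and (d)
holds by \cite{Le1}. Otherwise $E$ is a $\sigma$-complete Banach lattice whose
norm is not $\sigma$-order continuous, and so it contains $\ell_\infty$
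\cite[Proposition 1.a.7]{LT}. Then (a) fails, (b) and (c) fail by Corollary
\ref{dom}, and (d) fails by Corollary \ref{norunge}.
\fin

\end{document}
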